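\documentclass[aps,prl,amsfonts,amssymb,amsmath,twocolumn]{revtex4}

\begin{document}

\title{Bulk Compactness and Surface Roughness in Mixing Ballistic Growth with Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove relations between the bulk and the surface of a deposit that grows by
a correlation process with probability $p$ and by random deposition otherwise.
In any dimension the bulk sets a lower bound on the saturated width. For a class
of void-forming rules that includes ballistic deposition, this bound has the
exact order in $p$. The scale-dilatation exponent is not restricted to $1/2$ and
$1$: its possible values fill the half-line $\delta\ge1/2$. In $(1+1)$
dimensions we \textit{solve exactly} the steady state of a void-forming mixture,
for all $p$ and all substrate sizes. Its compactness gives the width and the
Kardar-Parisi-Zhang nonlinearity in closed form, and the two contradict the
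accepted continuum equation for such mixtures.
\end{abstract}

\maketitle

A growing film is seldom shaped by a single mechanism. The simplest model of
competing mechanisms is the mixture RD+X, in which an incoming particle obeys a
correlating rule X with probability $p$ and undergoes random deposition (RD)
with probability $q=1-p$. Simulations indicate that RD leaves the universal
exponents of X intact and stretches the scales of height and time. The amount of
stretching is nonuniversal, and one would like to deduce it from the rule X or
from a cross section of the deposit. So far this has been done with scaling
arguments and fits, whose conclusions disagree.

On a substrate of linear size $L$ the surface width is expected to have the
Family-Vicsek form \cite{FV85,HA01,KNV06}
\begin{equation}
\label{FV}
w(p,t)=g^{-1}L^{\alpha}\,\Phi(g^2t/L^z)\,,\qquad g\sim p^{\delta}\,.
\end{equation}
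For mixtures of the Kardar-Parisi-Zhang (KPZ) type \cite{KPZ86}, the continuum
equation associated with Eq.~(\ref{FV}) is
\begin{equation}
\label{KPZ}
h_t=\nu_0g^2h_{xx}+(\lambda_0/2)\,g^3h_x^2+\eta\,,
\end{equation}
with white noise $\eta$ of fixed strength \cite{KNV06,Reis06,HA06}.
Kolakowska and Novotny \cite{KN05,KN15} argued that $g$ is the effective
probability $p_{\rm eff}$, the share of the column height that is due to X, voids
included. They concluded that void-forming rules have $\delta<1$, and reported
$\delta\approx0.41$ for ballistic deposition (BD). In contrast, the scaling
arguments of Refs.~\cite{BL05,Reis06,HA06} give $\delta=1/2$ for BD and
$\delta=1$ for solid-on-solid rules, and Horowitz and Albano \cite{HA06}
suggested that no other values occur. Similar arguments give a porosity of order
$\sqrt p$ for BD-like mixtures \cite{SR07}. Rigorous work on BD with unit
particles \cite{Pen08,Cha21,Sud26} has dealt with the pure process.

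In this work we obtain three results, without assuming either
Eq.~(\ref{FV}) or Eq.~(\ref{KPZ}). First, the link between the width and
$p_{\rm eff}$ holds for every absorption rule as an inequality,
Eq.~(\ref{bound}). Second, for a class of void-forming rules in $(1+n)$
dimensions it holds in both directions, Eqs.~(\ref{bulk})-(\ref{width}). This
proves the exponents predicted for BD in Refs.~\cite{BL05,Reis06,HA06} and
produces a continuum of others. Third, a void-forming mixture in $(1+1)$
dimensions has an explicit steady state, Eq.~(\ref{weight}). It yields exact
bulk-surface relations, Eqs.~(\ref{chi}) and (\ref{lambda}), which are
incompatible with Eq.~(\ref{KPZ}) for any function $g(p)$.

Consider a periodic hypercubic substrate of $N=L^n$ columns, $L\ge3$, with
integer heights $h_i$ that vanish at $t=0$. Particles arrive at each column at
Poisson times of unit rate. The rule X is translation invariant and depends only
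on height differences. The width is given by
\begin{equation}
\label{wdef}
w^2=\frac1N\sum_i\langle(h_i-\bar h)^2\rangle
=\frac1{2N^2}\sum_{i,j}\langle(h_i-h_j)^2\rangle\,,
\end{equation}
where $\bar h$ is the mean height. Saturation, $t=\infty$, means the stationary
state of the height differences. If $v$ is the growth velocity in that state,
then $p_{\rm eff}=1-q/v$. We call X \textit{ballistic} when a particle raises
only its column of arrival, by $1+V$, leaving $V\ge0$ voids underneath. In that
case the bulk has compactness $c=1/v$, and $p_{\rm eff}=1-qc$. The symbol
$\asymp$ means that the ratio of the two sides stays between positive constants
independent of $p$ and $t$. We define $\delta$ by
$w_{\rm sat}\asymp p^{-\delta}$ for $p\to0$ at fixed $L$.

Let $p<1$, and let X be any rule that never lowers a column and for which the
mixture saturates with finite $v$. Fix $i\ne j$, and denote by $\pi(k)$ the
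stationary probability that $h_j-h_i=k$. Resolve each deposition into unit
increments, so that $h_j-h_i$ moves in unit steps. In any time interval the
numbers of its steps $k\to k+1$ and $k+1\to k$ differ by at most one. Their
stationary rates are therefore equal:
\begin{equation}
\label{cross}
q\pi(k)+U^+(k)=q\pi(k+1)+U^-(k)\,.
\end{equation}
Here $U^\pm\ge0$ are the rates of the steps made by X, and
$\sum_kU^\pm(k)=v-q$. Summing Eq.~(\ref{cross}) from $-\infty$ gives
\begin{equation}
\label{anti}
\max_k\pi(k)\le b\equiv\frac{v-q}{q}=\frac{p_{\rm eff}}{1-p_{\rm eff}}\,.
\end{equation}
Add to $h_j-h_i$ an independent number uniform on $[-\frac12,\frac12]$. The sum
has a density bounded by $b$, so its second moment is at least $1/(12b^2)$. The
added number contributes $1/12$ to this moment. Thus, by Eq.~(\ref{wdef}),
\begin{equation}
\label{bound}
w_{\rm sat}^2\ge\frac{1-N^{-1}}{24}\left(\frac1{b^2}-1\right).
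\end{equation}
For a ballistic rule the first increment of a deposition occurs at unit rate
whatever the surface. We may then replace $q$ by $1$ in Eq.~(\ref{cross}), and
Eqs.~(\ref{anti})-(\ref{bound}) hold with $b=v-1=(1-c)/c$. Hence, \textit{a
nearly compact ballistic deposit must have a rough surface}.

If the total height added in one event is bounded, then $p_{\rm eff}=O(p)$ and
Eq.~(\ref{bound}) forces $\delta\ge1$. The presence of voids therefore does not
imply $\delta<1$. A second restriction applies whenever X alters only a fixed
neighborhood, of $k_0$ columns, of the arrival site. With probability at least
$e^{-2k_0}$, no X event can affect $i$ or $j$ during a time $1/p$. In that case
$h_j-h_i$ gains an independent increment of variance $2q/p$. Therefore
\begin{equation}
\label{half}
w_{\rm sat}^2\ge(1-N^{-1})\,e^{-2k_0}\,q/p\,,
\end{equation}
and no rule of finite range has $\delta<1/2$.

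Next we show that $\delta$ is set by how the length of a void grows with the
height of the adjacent step. Let $D_i=\max_j(h_j-h_i)_+$, where $j$ runs over
the $2n$ neighbors of $i$ and $x_+=\max(x,0)$. Let $\mathsf E$ denote the average
over the outcomes of an X event on a given surface. We say that a ballistic rule
has \textit{order} $\gamma\in(0,1]$ when, for some constants $a,A>0$,
\begin{equation}
\label{order}
0\le V_i\le D_i\,,\quad a(D_i-1)_+^{\gamma}\le\mathsf EV_i\le AD_i^{\gamma}\,.
\end{equation}
Nearest-neighbor BD, $V=(D-1)_+$, and next-nearest-neighbor BD, $V=D$, have order
$1$. Examples of order $\gamma$ are $V=\lfloor D^\gamma\rfloor$, and the rule that
for $D\ge1$ sets $V=D$ with probability $D^{\gamma-1}$ and $V=0$ otherwise.
Define
\begin{equation}
\label{ell}
\ell=p^{-1/(1+\gamma)}\,.
\end{equation}
This is the height at which RD fluctuations balance the smoothing by X, in the
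manner of Refs.~\cite{BL05,Reis06}. \textit{For every rule of order $\gamma$,
every $n$, and $0<p\le1/2$, the mixture has a unique stationary state, in which}
\begin{equation}
\label{bulk}
p_{\rm eff}\asymp1-c\asymp1/\ell\,,\qquad
\langle D_i^\gamma\rangle\asymp\ell^{\gamma}\,,
\end{equation}
\textit{with constants independent of $L$. Moreover,}
\begin{equation}
\label{width}
w^2(p,t)\asymp\min(t,\ell^2)\,,\qquad1\le t\le\infty\,,
\end{equation}
\textit{with constants that may depend on $L$.} Thus, heights are dilated by
$1/p_{\rm eff}$, the crossover time by $1/p_{\rm eff}^2$, and
$\delta=1/(1+\gamma)$. The proof takes four steps.

The first step bounds the growth. For $1/\ell\le\theta\le1$ let
$S=N^{-1}\sum_ie^{\theta h_i}$, an exponential potential of the kind used in load
balancing \cite{PTW15}. The generator $\mathcal L$ of the mixture gives
\begin{equation}
\label{LS}
\mathcal LS=(e^\theta-1)S+\frac{pe^\theta}{N}\sum_i
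e^{\theta h_i}\,\mathsf E(e^{\theta V_i}-1)\,.
\end{equation}
Only columns with $D_i>0$ enter the sum. For these, convexity gives
$e^{\theta V}-1\le(V/D)(e^{\theta D}-1)$. Since
$1-e^{-x}\le\min(1,x)\le x^{1-\gamma}$, Eq.~(\ref{order}) implies
\[
e^{\theta h_i}\,\mathsf E(e^{\theta V_i}-1)\le
A\theta^{1-\gamma}e^{\theta(h_i+D_i)}\,.
\]
Now $h_i+D_i$ is the height of a neighbor of $i$, and $p\le\theta^{1+\gamma}$.
Hence, the last term of Eq.~(\ref{LS}) is at most $2neA\theta^2S$, and
$\mathcal LS\le(\theta+B\theta^2)S$ with $B=1+2neA$. No arrival raises the
largest height by more than one, so all averages at finite $t$ exist.
Integration yields
\begin{equation}
\label{mgf}
\langle e^{\theta(h_i-t)}\rangle\le e^{B\theta^2t}\,.
\end{equation}

The second step bounds the range $R=\max h-\min h$ at all times. Below, $C$ and
$K$ denote constants that may depend on $L$ but not on $p$ or $t$. Set
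$\theta=1/\ell$ and $y=\ln S-\bar h/\ell$. Then $y\ge0$ by Jensen's inequality,
and
\begin{equation}
\label{yR}
R/(N\ell)-\ln N\le y\le R/\ell\,.
\end{equation}
An arrival changes $y$ by $\xi-s$, where $\xi=\Delta\ln S-1/(N\ell)$ and
$s=V/(N\ell)$, with $V=0$ for RD. Because $S$ grows at most by the factor $1+e$,
we have $|\xi|\le2$. Because $V\le R$, we have $s\le y+\ln N$. Let $\sum'$ denote
the sum over all possible events, weighted with their rates in the time
$\tau=t/\ell^2$. Then
\begin{eqnarray}
&&{\sum}'\xi\le B\,,\qquad{\sum}'\xi^2\le2N+4B\,,\label{xi}\\
&&{\sum}'s\ge\frac aN\left(\frac y{nL}-1\right)_+^{\gamma}.\label{s}
\end{eqnarray}
The first inequality follows from $\Delta\ln S\le\Delta S/S$. For the second,
split $\Delta\ln S$ into the effect of the unit increment, which lies in
$[0,1/\ell]$, and the subsequent effect $\xi_V\in[0,2]$ of the voids. Then
$\xi^2\le2/\ell^2+4\xi_V$, and the bound on the last term of Eq.~(\ref{LS})
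gives $\sum'\xi_V\le B$. Equation (\ref{s}) holds because
$\sum's=N^{-1}\ell^{-\gamma}\sum_i\mathsf EV_i$, while some column has
$D_i\ge R/(nL)\ge y\ell/(nL)$.

To use these estimates, fix a final time $\tau_0$, put $\rho=1+\tau_0-\tau$, and
define $F=y^4/(y+\rho)^2$ and $Q=y^3/(y+\rho)^2$. Differentiation shows that
\[
2Q\le F_y\le4Q\,,\quad0\le F_{yy}\le\frac{12y^2}{(y+\rho)^2}\,,\quad
F_\tau\le2Q\,.
\]
When $y\ge\max(8,\ln N)$, both $|\xi|$ and $s/8$ are at most $y/4$. Since $F$ is
increasing and convex in $y$, and $F_y(y/2)\ge Q/4$,
\begin{eqnarray*}
F(y+\xi-s)&\le&F(y+\xi)-(s/8)F_y(y/2)\\
&\le&F(y)+\xi F_y+3Q\xi^2-Qs/32\,.
\end{eqnarray*}
The mean rate of change of $F$ is then at most
\[
Q\left[2+4B+3(2N+4B)-\tfrac1{32}{\sum}'s\right].
\]
By Eq.~(\ref{s}) this is negative when $y$ exceeds some $K$. For $y\le K$ we drop
$s$, and Eq.~(\ref{xi}) bounds the rate by $C/\rho^2$. Initially $F=0$, so at
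$\tau_0$ we have
$\langle y^4/(y+1)^2\rangle\le C\int_1^\infty d\rho/\rho^2=C$. Together with
Eq.~(\ref{yR}), this gives
\begin{equation}
\label{range}
\langle R^2\rangle\le C\ell^2\quad\mbox{for all }t\,.
\end{equation}
The height differences form an irreducible Markov chain, because RD alone
connects all their values. By Eq.~(\ref{range}) the chain is positive recurrent,
and so it converges to a unique stationary state. Fatou's lemma extends
Eq.~(\ref{range}) to that state. Equation (\ref{mgf}) implies
$\langle h_i\rangle\le(1+B/\ell)t$, and Fatou's lemma then also gives
$v\le1+B/\ell$.

The third step bounds the porosity from below. Take any two columns. With
probability $q^2e^{-2}/2$, during a unit of time the one that was higher (either
one, if tied) receives exactly two particles, both by RD, and the other receives
none. Hence, for $i\ne j$ and $t\ge1$,
\begin{equation}
\label{two}
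{\rm Prob}(|h_i-h_j|\ge2)\ge e^{-2}/8\,.
\end{equation}
If $\ell\ge16B$, Eq.~(\ref{anti}) with $b=v-1\le B/\ell$ shows that at saturation
$|h_i-h_j|>\ell/(8B)$ with probability at least $1/2$. For neighbors
$|h_i-h_j|\le\max(D_i,D_j)$, so $D_i-1\ge\ell/(16B)$ with probability at least
$1/4$. If $\ell<16B$, the same inequality holds with probability at least
$e^{-2}/16$, by Eq.~(\ref{two}). Since $v-1=p\langle\mathsf EV_i\rangle$, in both
cases
\[
\frac B\ell\ge v-1\ge pa\langle(D_i-1)_+^\gamma\rangle
\ge\frac{ae^{-2}}{16\,(16B)^{\gamma}}\,\frac1\ell\,.
\]
No constant here involves $L$. This proves Eq.~(\ref{bulk}), because $c=1/v$,
$p_{\rm eff}=1-c+pc$, and $p\le1/\ell$.

The last step proves Eq.~(\ref{width}). For $t\ge\ell^2$ the upper bound is
Eq.~(\ref{range}). For $1\le t\le\ell^2$, Eq.~(\ref{mgf}) with $\theta=t^{-1/2}$
gives $\langle(h_i-t)_+^2\rangle\le2e^Bt$. Also
$\langle(t-h_i)_+^2\rangle\le t$, because $h_i$ is at least the number of
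arrivals at $i$. Thus, $w^2\le(1+2e^B)t$. For the lower bound let
$\psi=\langle\cos\kappa(h_i-h_j)\rangle$, with $i\ne j$ and $0<\kappa\le1$.
Separating unit increments from voids, we obtain
\[
\dot\psi\le-2(1-\cos\kappa)\psi+2\kappa p\langle\mathsf EV_i\rangle\,.
\]
Here $p\langle\mathsf EV_i\rangle\le pA\langle R^\gamma\rangle\le C/\ell$ and
$1-\cos\kappa\ge\kappa^2/3$, so that
$\psi\le e^{-2\kappa^2t/3}+3C/(\kappa\ell)$. Put $T=\min(t,\ell^2)$, and choose
$K$ with $e^{-2K^2/3}+3C/K\le1/2$. If $T\ge K^2$, the choice $\kappa=K/\sqrt T$
gives $\psi\le1/2$, whence $\langle(h_i-h_j)^2\rangle\ge T/K^2$. If $T<K^2$,
Eq.~(\ref{two}) suffices. This completes the proof.

For RD+BD in any dimension we now have $\delta=1/2$ and $1-c\asymp\sqrt p$. The
identification $g\asymp p_{\rm eff}$ of Ref.~\cite{KN05} and the exponent of
Refs.~\cite{BL05,Reis06,HA06} are thus both correct. The value $0.41$ cannot be
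asymptotic, and a porosity linear in $p$, as in Eq.~(17) of Ref.~\cite{KN15}, is
excluded.

Rules of order $\gamma$ realize all $\delta\in[1/2,1)$. The remaining values
occur in compact deposits. From here on $n=1$, and $d_i=h_{i+1}-h_i$. For
$-1<\gamma\le0$, let X add a unit to column $i$ with probability $d_i^\gamma$
when $d_i\ge1$, and reject the particle otherwise. The growth rate is
$r(d)=q+pd^\gamma$ for $d\ge1$ and $r(d)=q$ for $d\le0$. This is a zero-range
process \cite{Spi70}, with stationary weight $\prod_i\mu(d_i)$, where $\mu(0)=1$
and $\mu(d)/\mu(d-1)=q/r(d)$. Indeed, relative to this weight the gain at column
$i$ is $r(d_{i-1})$ and the loss is $r(d_i)$. For $p\le1/2$ and $d\ge1$ we have
$-\ln\mu(d)\asymp(d/\ell)^{1+\gamma}$ uniformly in $d$, with $\ell$ from
Eq.~(\ref{ell}), while $\mu=1$ for $d\le0$. The constraint $\sum d_i=0$ gives
$\max d_i\ge\max|d_i|/L$. The weight therefore lies between two functions of the
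form $\exp[-{\rm const}\,(\max|d_i|/\ell)^{1+\gamma}]$. Summing over the $L-1$
free steps gives $w_{\rm sat}\asymp\ell$, i.e., $\delta=1/(1+\gamma)\ge1$. In
view of Eq.~(\ref{half}), \textit{the exponents of finite-range rules are exactly
the numbers $\delta\ge1/2$}.

We now turn to a void-forming rule for which the dependence on $L$, and all the
constants, can be found. Call a column a \textit{trench} if it is strictly lower
than both of its neighbors. In \textit{trench deposition} (TD), a particle that
arrives at a trench picks one of the two walls $j=i\pm1$ with probability $1/2$
and sticks beside its top particle, $h_i\to h_j$. Anywhere else $h_i\to h_i+1$.
\textit{For $0<p\le1$ the stationary state of RD+TD is given by the weight}
\begin{equation}
\label{weight}
W=\prod_{i=1}^L\zeta^{|d_i|}\,,\qquad\zeta=(1+\sqrt p\,)^{-1/2}\,.
\end{equation}
This holds also on a tilted substrate, where $\sum_id_i=uL$.

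To prove it, write $\epsilon=\zeta^{-2}-1=\sqrt p$. Freeze all columns except
$i$, let $m\le M$ be the heights of its neighbors, and let $W(k)$ be the weight
when $h_i=k$. This function is constant on $m\le k\le M$, and falls by the factor
$1+\epsilon$ with each unit outside that interval. Let $n_+(k)$ and $n_-(k)$
count the neighbors that are strictly higher and strictly lower than $k$. We
compute the probability current $J(k)$ from heights $\le k$ to heights $>k$.
Every arrival at height $k$ contributes to it. An arrival at $k'<k$ contributes
only if $k'<m$, and then with probability $pn_+(k)/2$. Whenever $n_+(k)>0$, the
weights of these $k'$ form a geometric series with sum $W(k)/\epsilon$.
Therefore
\begin{equation}
\label{out}
J(k)=W(k)\left[1+\frac{p\,n_+(k)}{2\epsilon}\right]
=W(k)\left[1+\frac\epsilon2n_+(k)\right].
\end{equation}
We also have $W(k-1)=(1+\epsilon)^{n_-(k)-1}W(k)$ and $n_+(k-1)=2-n_-(k)$.
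Substituting these into Eq.~(\ref{out}) gives, in each of the three cases
$n_-=0,1,2$,
\begin{equation}
\label{in}
J(k-1)=W(k)\left[1+\frac\epsilon2n_-(k)\right].
\end{equation}
Column $i$ contributes $J(h_i-1)-J(h_i)=\epsilon W(n_--n_+)/2$ to the master
equation. Each nonzero step is counted once in some $n_+$ and once in some $n_-$,
so the sum over $i$ vanishes. This proves stationarity. A positive normalizable
stationary weight makes every state recurrent, and the moves of a column link all
of its heights. The stationary state is therefore unique, also at $p=1$.

Weights of the form (\ref{weight}) are known from the solid-on-solid crystal
growth model of Gates and Westcott \cite{GW88}, with unit increments at rates
linear in $n_+$. The new ingredient is Eq.~(\ref{out}): the unbounded jumps of TD
carry exactly the current of that model, and they do so for every $p$ with one
fixed rule. General criteria for product states with multiple jumps are given in
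Ref.~\cite{FGS16}. A solvable crystal growth with a porous structure has been
reported by Gates \cite{Gates97}.

The observables follow from the Fourier series
\[
\phi(\kappa)=\sum_d\zeta^{|d|}e^{i\kappa d}
=\frac1{\omega-\sqrt{\omega^2-1}\,\cos\kappa}\,,\quad
\omega=1+\frac2{\sqrt p}\,.
\]
At zero tilt the normalization of $W$ is
$Z_L=\int_{-\pi}^{\pi}\phi^Ld\kappa/2\pi=P_{L-1}(\omega)$, by Laplace's integral
for the Legendre polynomials. Summing the current (\ref{out}) gives
\begin{equation}
\label{vel}
v=1+(\epsilon/2)\,[1-{\rm Prob}(d_i=0)]\,,
\end{equation}
where ${\rm Prob}(d_i=0)=Z_{L-1}/Z_L$. The steps are exchangeable and sum to
zero, so
$\langle(h_{i+k}-h_i)^2\rangle=\langle d_i^2\rangle\,k(L-k)/(L-1)$ and
$w_{\rm sat}^2=(L+1)\langle d_i^2\rangle/12$. Integration by parts, with the
identity $\phi'^2=-\phi^4+2\omega\phi^3-\phi^2$, yields
\begin{eqnarray*}
Z_L\langle d_i^2\rangle&=&-\int_{-\pi}^{\pi}\phi''\phi^{L-1}\frac{d\kappa}{2\pi}\\
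&=&(L-1)(2\omega P_L-P_{L+1}-P_{L-1})\,.
\end{eqnarray*}
Using $(L+1)P_{L+1}=(2L+1)\omega P_L-LP_{L-1}$, we find for all $L$ and $p$
\begin{eqnarray}
\frac1c&=&1+\frac{\sqrt p}2\left[1-\frac{P_{L-2}(\omega)}{P_{L-1}(\omega)}\right],
\label{cL}\\
w_{\rm sat}^2&=&\frac{L-1}{12}
\left[\frac{\omega P_L(\omega)}{P_{L-1}(\omega)}-1\right].\label{wL}
\end{eqnarray}
By the Cauchy-Schwarz inequality, $P_L/P_{L-1}=Z_{L+1}/Z_L$ increases with $L$.
It goes from $(3\omega^2-1)/(2\omega)$ at $L=2$ to
$\max\phi=\omega+\sqrt{\omega^2-1}$ as $L\to\infty$. Since
$1+4/p\le\omega^2\le9/p$, this gives
\begin{equation}
\label{uniform}
\frac{L-1}{2p}\le w_{\rm sat}^2\le\frac{3(L-1)}{2p}\,.
\end{equation}
Thus, Eq.~(\ref{FV}) holds at saturation with $\alpha=\delta=1/2$, uniformly in
both $L$ and $p$. For $L\to\infty$, Eqs.~(\ref{cL})-(\ref{wL}) reduce to
\begin{equation}
\label{chi}
c=\frac1{\sqrt{1+\sqrt p}}\,,\qquad
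\chi\equiv\lim_{L\to\infty}\frac{12w_{\rm sat}^2}L=\frac{2c}{(1-c)^2}\,.
\end{equation}
The only parameter $\zeta$ of the surface distribution is therefore \textit{the
compactness of the bulk}.

Equation (\ref{chi}) shows how a fit can return an exponent below $1/2$. The
local slope of a logarithmic plot is
\begin{equation}
\label{deff}
\delta_{\rm eff}\equiv-\frac12\frac{d\ln\chi}{d\ln p}=\frac{(1+c)^2}8\,.
\end{equation}
It equals $0.36$ at $p=1$ and $0.44$ at $p=0.1$, and it tends to $1/2$ with a
correction of order $\sqrt p$. In RD+TD the apparent exponent is thus a function
of the bulk density, while the asymptotic one is $1/2$. The value $0.41$ fitted
for RD+BD \cite{KN05} lies in this range, although TD and BD are different rules.

The KPZ nonlinearity of a lattice model is defined through the response of its
velocity to tilt, $\lambda=v''(0)$ \cite{KM90}. At tilt $u$ the steps are
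independent variables with weights $\zeta^{|d|}e^{\vartheta d}$, conditioned on
their sum. Choose $\vartheta$ so that their unconditioned mean is $u$. By the
local limit theorem the conditioning does not affect a single step as
$L\to\infty$, so that
${\rm Prob}(d_i=0)\to\omega-\sqrt{\omega^2-1}\cosh\vartheta$. Equation
(\ref{vel}) holds at any tilt, and becomes $v=\zeta^{-1}\cosh\vartheta$. The
function $u(\vartheta)$ is odd, and $u'(0)$ is the step variance
$2\zeta/(1-\zeta)^2=\chi$. Consequently,
\begin{equation}
\label{lambda}
\lambda=\frac1{c\chi^2}=\frac{(1-c)^4}{4c^3}\,.
\end{equation}
This is positive for every $p$, so the mixture meets the usual criterion for KPZ
growth. In Eq.~(\ref{KPZ}), however, $\chi\propto g^{-2}$ and
$\lambda\propto g^3$, and $\lambda\chi^{3/2}$ does not depend on $p$, whatever
$g$ is. The exact value is $\lambda\chi^{3/2}=(1-c)/\sqrt{2c^3}$, which vanishes
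as $p\to0$. In that limit $\chi\simeq8/p$ and $\lambda\simeq p^2/64$, in place of
the law $\lambda\sim p^{3/2}$ expected for lateral aggregation
\cite{Reis06,HA06}. The bulk of RD+TD determines both coefficients, but no single
dilatation factor accounts for the two.

The solution extends to a growth with three components. Add to RD+TD the unit
increments of Ref.~\cite{GW88}, at rate $\sigma$ for each higher neighbor. The
coefficient of $n_+$ in Eq.~(\ref{out}) becomes $\sigma+p/(2\epsilon)$, and it
equals $\epsilon/2$ when
\begin{equation}
\label{three}
\epsilon=\sigma+\sqrt{\sigma^2+p}\,.
\end{equation}
Equations (\ref{weight}) and (\ref{wL}) then hold with $\sqrt p$ replaced by this
$\epsilon$. They give the exact crossover, at $p\sim\sigma^2$, from the ballistic
law $w_{\rm sat}\sim p^{-1/2}$ to the solid-on-solid law
$w_{\rm sat}\sim\sigma^{-1}$.

In summary, the effective probability read from the bulk bounds the roughness of
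every absorption mixture from below. For ballistic rules of order $\gamma$ it
gives the dilatation up to constants in all dimensions, with
$\delta=1/(1+\gamma)$. For trench deposition the compactness determines the whole
stationary surface, and shows that the continuum equation (\ref{KPZ}) is not
generally valid. The dependence on $L$ in Eq.~(\ref{width}) and the dynamic
exponent of RD+TD are not derived here.

\end{document}
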